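\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\KK}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\pH}{{}^{p}\!H}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[Cohomological dimension of binomial edge ideals]{Cohomological dimension of binomial edge ideals in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

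\begin{abstract}
Let $G$ be a graph on $[n]$ and let $J_{m,G}$ be its generalized binomial edge ideal in the polynomial ring $S$ of a generic $m\times n$ matrix. We determine the cohomological dimension of $J_{m,G}$ in characteristic zero for all $G$ and $m$. More precisely, we prove a Hochster type formula for the $D$-module composition factors of every module $H^i_{J_{m,G}}(S)$, in terms of complexes built from the dominating sets of $G$. We then characterize the connected graphs of cohomological dimension $mn-3$ and $mn-4$, give an explicit answer for cographs, and compute the arithmetical rank of several families of binomial edge ideals.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $G$ be a simple graph on $[n]$, let $m\geq 2$, and let $S=\KK[x_{ai}:a\in[m],\ i\in[n]]$, where $\KK$ is a field. Consider the ideal
\[
J_{m,G}=(x_{ai}x_{bj}-x_{aj}x_{bi}:\ 1\leq a<b\leq m,\ \{i,j\}\in E(G)).
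\]
For $m=2$ this is the \emph{binomial edge ideal} $J_G$ of Herzog, Hibi, Hreinsd\'ottir, Kahle and Rauh \cite{HHHKR} and of Ohtani \cite{O}. The general case is due to Rauh \cite{R}.

This paper concerns the \emph{cohomological dimension}
\[
\cd J_{m,G}=\max\{i:H^i_{J_{m,G}}(S)\neq 0\}.
\]
It is a lower bound for the \emph{arithmetical rank} $\ara J_{m,G}$, the least number of polynomials that generate the ideal up to radical.

The ideal $J_{m,G}$ has a squarefree initial ideal \cite{HHHKR,R}. By the work of Conca and Varbaro \cite[Section 3]{CV}, it follows that
\begin{equation}\label{lowerbound}
\cd J_{m,G}\geq mn-\depth S/J_{m,G},
\end{equation}
with equality in positive characteristic. For $m=2$ the depth is given by \`Alvarez Montaner's Hochster type formula for $H^i_{\mathfrak m}(S/J_G)$ \cite{A}. So the cohomological dimension of $J_G$ is known in positive characteristic.

In characteristic zero, \eqref{lowerbound} can be far from an equality. For the complete graph its right side is $(m-1)(n-1)$, while Bruns and Schw\"anzl \cite{BS} proved that $\cd J_{m,K_n}=mn-3$. Raicu and Weyman \cite{RW} described all the modules $H^i_{J_{m,K_n}}(S)$. For other graphs, Katsabekis \cite{K1,K2} obtained bounds, and exact values in several cases where $\ara J_G$ equals the projective dimension of $S/J_G$. Shen and Zhu \cite{SZ} treated complete multipartite graphs; they found the cohomological dimension in positive characteristic, but only bounds in characteristic zero. For $m=2$, complete bipartite graphs are covered by the work of Jeffries, Pandey, Singh and Walther on nullcones \cite{JPSW}. To the best of our knowledge, the problem of determining $\cd J_{m,G}$ in characteristic zero for an arbitrary graph has remained open.

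We solve this problem. To each partial partition $q$ of $[n]$ we attach a simple $D$-module $\mathcal L_q$ and an explicit finite complex of vector spaces $\cC_q(G)$. We show that, over $\CC$, every composition factor of $H^{mn-t}_{J_{m,G}}(S)$ is one of the $\mathcal L_q$, and that
\[
[H^{mn-t}_{J_{m,G}}(S):\mathcal L_q]=\dim H^t(\cC_q(G)).
\]

Our strategy comes from the study of depth by Rouzbahani Malayeri, Saeedi Madani and Kiani \cite{RSK}. They start from the decomposition of $H^i_{\mathfrak m}(S/J_G)$ in \cite{A}, whose multiplicities are cohomology groups of posets. They discard summands by contracting these posets through meets with one fixed element, and so characterize the graphs with $\depth S/J_G=4$. We carry out the same program for local cohomology \emph{supported on} the ideal. For arrangements of linear subspaces, a decomposition of this kind is due to \`Alvarez Montaner, Garc\'ia L\'opez and Zarzuela \cite{AGZ}. In our setting each connected subgraph contributes the cohomology of a projective space, so the posets carry non-constant coefficients. Contractions of the above type are needed both to prove the formula and to apply it.

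The paper is arranged as follows. Section \ref{prelim} contains notation and the facts that we quote. In Section \ref{hochster} we define the complexes $\cC_q(G)$ and prove the formula, Theorem \ref{main}. In Section \ref{topology} we remove their contractible parts; by Theorem \ref{dominating}, only dominating sets remain. In Section \ref{large} we characterize the connected graphs with $\cd J_{m,G}\geq mn-4$ in Theorem \ref{top}, and we settle cographs, and hence the case left open in \cite{SZ}, in Theorem \ref{cographs}. Finally, Theorem \ref{rank} gives the arithmetical rank for a class of graphs closed under cones and disjoint unions. The problem of computing $\ara J_G$ for all graphs, raised in \cite{K1}, remains open.

\section{Preliminaries}\label{prelim}

From now on $\KK$ has characteristic zero. We put
\[
\rho(G)=mn-\cd J_{m,G}.
\]
By flat base change, $\rho(G)$ does not depend on $\KK$, so we take $\KK=\CC$ when computing it. By the K\"unneth formula, $\rho$ is additive on disjoint unions.

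Let $W\subseteq[n]$. The \emph{components} of $W$ are the vertex sets of the connected components of the induced subgraph $G[W]$, and $c(W)$ is their number. We write $N[W]$ for the union of $W$ and the set of its neighbors. The set $W$ is \emph{dominating} if $N[W]=[n]$. The \emph{join} $G_1*G_2$ is the disjoint union of $G_1$ and $G_2$ together with all edges between them. The complement of $G$ is $\overline G$, and $2K_1=\overline{K_2}$.

Put $\varepsilon(i,W)=(-1)^{|\{k\in W:\,k<i\}|}$. A family $\cW$ of subsets of $[n]$ is \emph{convex} if it contains the interval $[A,B]=\{W:A\subseteq W\subseteq B\}$ whenever it contains $A$ and $B$. For such a family, $C(\cW)$ is the complex of $\CC$-vector spaces with basis $\cW$, with $W$ in degree $|W|$, and with differential
\[
W\longmapsto\sum_{i\notin W,\ W\cup i\in\cW}\varepsilon(i,W)\,(W\cup i).
\]
The following standard fact is the form in which we use the contraction argument of \cite{RSK}.

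\begin{Lemma}\label{contract}
If $A\subsetneq B$, then $C([A,B])$ is acyclic, and so is its dual.
\end{Lemma}
\begin{proof}
Fix $i\in B\setminus A$. Taking the union with $i$ is a bijection from the sets not containing $i$ to those containing it. So the complex is the cone of an isomorphism.
\end{proof}

Let $X=(\CC^m)^n$. The zero set $V\subseteq X$ of $J_{m,G}$ consists of the tuples $(v_1,\dots,v_n)$ such that $v_i,v_j$ are linearly dependent for every edge $\{i,j\}$.

A \emph{partial partition} of $[n]$ is a possibly empty set $q$ of disjoint nonempty subsets of $[n]$, called \emph{blocks}. Let $|q|$ be the number of blocks and $U_q$ their union. Let $Z_q\subseteq X$ consist of the tuples such that $v_i=0$ for $i\notin U_q$, and such that the vectors indexed by each block span a space of dimension at most one. The $Z_q$ are distinct irreducible varieties, of dimension
\[
d_q=|U_q|+(m-1)|q|.
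\]
For $m=2$ they are the zero sets of the primes $P_T(H)$ used in \cite{A,RSK}. Let $L_q$ be the intersection complex of $Z_q$, a simple self-dual perverse sheaf on $X$. Let $\mathcal L_q$ be the corresponding simple regular holonomic $D$-module.

We use the classical topology and write $\pH^t$ for perverse cohomology. We need the following facts, see \cite{BBD} and \cite[Chapters 7 and 8]{HTT}.
\begin{enumerate}
\item[(F1)] Under the Riemann--Hilbert correspondence, $H^{mn-t}_{J_{m,G}}(S)$ corresponds to the Verdier dual of $\pH^t(\CC_V)$.
\item[(F2)] If $\pi:Y\to X$ is a proper morphism and $Y$ is smooth, then $R\pi_*\CC_Y$ is a direct sum of shifted intersection complexes.
\item[(F3)] Let $L$ be an intersection complex of an irreducible variety $Z$, possibly with local coefficients. Let $\iota$ be the inclusion of a small dense open subset of an irreducible $d$-dimensional subvariety properly contained in $Z$. Then $\iota^*L$ has cohomology only in degrees $<-d$, and $\iota^!L$ only in degrees $>-d$.
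\item[(F4)] External tensor products, and direct images under finite maps, are exact for the perverse $t$-structure and send intersection complexes to intersection complexes.
\end{enumerate}

\section{Hochster type formula}\label{hochster}

We first define the complexes that give the multiplicities. For a nonempty set $C\subseteq[n]$, let $R_C\subseteq\CC^n$ be the span of the vectors $e_i-e_j$ with $i,j\in C$.

\begin{Definition}\label{complex}
Let $q$ be a partial partition. A set $W\supseteq U_q$ is \emph{admissible} if the nonempty intersections of its components with $U_q$ are exactly the blocks of $q$. The admissible sets form a convex family $\cW_q$. A component of $W\in\cW_q$ is \emph{rooted} if it meets $U_q$, and \emph{free} otherwise.

Let $\Lambda_W$ be the quotient of the exterior algebra $\bigwedge(\bigoplus_C R_C)$, where $C$ runs over the components of $W$, by the ideal generated by $R_C$ for $C$ rooted and by $\bigwedge^mR_C$ for $C$ free. Thus
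\[
\Lambda_W=\bigotimes_{C\text{ free}}\ \bigoplus_{a=0}^{m-1}{\textstyle\bigwedge^a}R_C .
\]
Let $\Lambda^j_W$ be its part of degree $j$. An inclusion $W\subseteq W'$ of admissible sets induces a map of graded algebras $\Lambda_W\to\Lambda_{W'}$. We define
\[
\cC_{q,j}=\bigoplus_{W\in\cW_q}\Lambda_W^j,\qquad\text{with $\Lambda_W^j$ in degree }\ |W|+(m-1)|q|+j.
\]
The differential is the sum of the maps $\Lambda_W\to\Lambda_{W\cup i}$, with signs $\varepsilon(i,W)$. Finally, $\cC_q=\cC_q(G)=\bigoplus_j\cC_{q,j}$.
\end{Definition}

Note that $\cC_{q,0}$ is a shift of $C(\cW_q)$.

\begin{Example}\label{square}
Let $m=2$ and let $G$ be the $4$-cycle with non-edges $\{1,3\}$ and $\{2,4\}$. The complex of $q=\{[4]\}$ is $\CC$ in degree $5$. For $q=\{\{1\},\{3\}\}$ only $\{1,3\}$ is admissible, and we get $\CC$ in degree $4$. For $q=\{\{1,3\}\}$ we get a surjection $\CC^2\to\CC$ starting in degree $4$. The same holds with $2,4$ in place of $1,3$. For $q=\emptyset$ the cohomology is $\CC$ in degree $4$, and all other complexes are acyclic. Theorem \ref{main} will show that $H^3_{J_G}(S)$ is simple and that $H^4_{J_G}(S)$ has length five.
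\end{Example}

To prove the formula we resolve $\CC_V$ by a poset of smooth varieties. Put $\PP=\PP(\CC^m)$. For $U\subseteq W\subseteq[n]$, let $Y_{U,W}$ be the variety of pairs $((\ell_i)_{i\in W},v)\in\PP^W\times X$ such that
\begin{itemize}
\item $\ell_i=\ell_j$ whenever $i$ and $j$ lie in the same component of $W$;
\item $v_i\in\ell_i$ for $i\in U$, and $v_i=0$ for $i\notin U$.
\end{itemize}
This is a vector bundle over a product of $c(W)$ copies of $\PP$. The projection $\pi:Y_{U,W}\to X$ is proper, and its image lies in $V$. For $U'\subseteq U\subseteq W\subseteq W'$, forgetting lines gives a map $Y_{U',W'}\to Y_{U,W}$ over $X$.

Let $\cK_{U,W}$ be the direct image under $\pi$ of the Godement resolution of the constant sheaf. It represents $R\pi_*\CC$, and pullback maps between these complexes compose strictly. Put
\[
\cT^s=\bigoplus_{|W|-|U|=s}\cK_{U,W}.
\]
Define $\cT^s\to\cT^{s+1}$ as the sum of the pullbacks $\cK_{U,W}\to\cK_{U,W\cup i}$ for $i\notin W$, with sign $\varepsilon(i,W)$, and $\cK_{U,W}\to\cK_{U\setminus i,W}$ for $i\in U$, with sign $(-1)^{|W|}\varepsilon(i,U)$. Let $\cT$ be the total complex. The natural maps $\CC_V\to\cK_{W,W}$, with signs $(-1)^{\binom{|W|}{2}}$, define a morphism $\CC_V\to\cT$.

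\begin{Lemma}\label{resolution}
The morphism $\CC_V\to\cT$ is a quasi-isomorphism.
\end{Lemma}
\begin{proof}
Both sides vanish outside $V$. Let $v\in V$ and $W_0=\{i:v_i\neq0\}$. By proper base change, the stalk of $\cK_{U,W}$ at $v$ computes the cohomology of the fiber over $v$. This fiber is empty unless $W_0\subseteq U$, and otherwise it does not depend on $U$.

Filter $\cT_v$ by $|W|$. In the graded piece belonging to $W$, the set $U$ runs over $[W_0,W]$ and the maps induce isomorphisms on the cohomology of the fibers. By Lemma \ref{contract} this piece is acyclic unless $W=W_0$. The remaining piece is the stalk of $\cK_{W_0,W_0}$. It is a quotient of $\cT_v$, and its fiber is one point. The claim follows.
\end{proof}

Filtering $\cT$ by $s$, we obtain a spectral sequence of perverse sheaves
\begin{equation}\label{ss}
E_1^{s,t}=\pH^t(\cT^s)\ \Longrightarrow\ \pH^{s+t}(\CC_V).
\end{equation}
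To describe it, fix $q$. For $W\in\cW_q$ put
\[
A_W=\bigotimes_{C\text{ free}}\CC[h_C]/(h_C^m),\qquad \deg h_C=1.
\]
For $i\in W$, put $h_i=h_C$ if $i$ lies in the free component $C$, and $h_i=0$ if $i$ lies in a rooted component. Write $h^D=\prod_{i\in D}h_i$. Consider
\[
\mathcal E_q=\bigoplus_{W\in\cW_q}\ \bigoplus_{D\subseteq W\setminus U_q}h^DA_W,
\]
with the summand $(D,W)$ in cohomological degree $|W|-|U_q|-|D|$. The differential consists of the inclusions $h^DA_W\subseteq h^{D\setminus i}A_W$ and of the maps induced by the homomorphisms $A_W\to A_{W\cup i}$, $h_k\mapsto h_k$. The signs are those of $\cT$, with $U=U_q\cup D$. Let $\mathcal E_{q,j}$ be the part of degree $j$ in the variables $h$.

\begin{Lemma}\label{firstpage}
Every $E_1^{s,t}$ is a direct sum of sheaves $L_q$. The complex $\Hom(L_q,E_1^{\bullet,t})$ is isomorphic to $\mathcal E_{q,j}$ if $t=d_q+2j$, and is zero if $t-d_q$ is odd.
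\end{Lemma}
\begin{proof}
We detect multiplicities by the refined intersection form, as in \cite{dCM}. Let $\iota$ be the inclusion of a small dense open subset of $Z_q$, and let $z$ be a point of this subset. For a constructible complex $\cK$ put
\[
F_q^t(\cK)=\operatorname{im}\bigl(\mathcal H^t(\iota^!\cK)_z\to\mathcal H^t(\iota^*\cK)_z\bigr).
\]
By (F3), $F_q^*(L_{q'})=0$ for $q'\neq q$, while $F^*_q(L_q)$ is $\CC$ in degree $-d_q$. Hence, on direct sums of shifts of the $L_{q'}$, there is an isomorphism
\begin{equation}\label{detect}
\Hom(L_q,\pH^t(\cK))\cong F_q^{t-d_q}(\cK).
\end{equation}
It is natural: a morphism between such sums is a matrix, and both functors retain only the scalar block between the copies of $L_q[-t]$.

Up to a skyscraper at the origin in the coordinates outside $W$, the complex $\cK_{U,W}$ is an external product of complexes $\cK_C$, one for each component $C$ of $W$. Here $\cK_C$ is the direct image of the constant sheaf from the total space $Y$ of $\mathcal O_\PP(-1)^{\oplus k}$, where $k=|C\cap U|$.

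If $k=0$, then $\cK_C$ is supported at the origin, with stalk $H^*(\PP)=\CC[h]/(h^m)$. If $k\geq1$, then the map from $Y$ to its image is an isomorphism away from the origin. By (F2), $\cK_C$ is the sum of one copy of the intersection complex of the image, shifted so as to be generically $\CC$ in degree zero, and of a complex supported at the origin. By (F3), the stalk of the latter is the image of $H^*_\PP(Y)\to H^*(\PP)$. Under the Thom isomorphism this map is multiplication by the Euler class $(-h)^k$. So for all $k\geq0$, the part of $\cK_C$ supported at the origin has stalk $h^kH^*(\PP)$.

Taking products, we see that $\cK_{U,W}$ is a direct sum of shifts of the $L_q$. Moreover, $L_q$ can occur only if each block of $q$ has the form $C\cap U$ for a component $C$ of $W$. In particular $W\in\cW_q$ and $U=U_q\cup D$ with $D\subseteq W\setminus U_q$. For such a pair the fiber over $z$ is $\prod_{C\text{ free}}\PP$, with cohomology ring $A_W$. The description of the factors gives
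\[
F_q^*(\cK_{U,W})=h^DA_W\subseteq A_W.
\]
This also holds when $D$ meets a rooted component, as both sides are then zero.

The maps between these spaces are restrictions of the pullback maps on the cohomology of the fibers over $z$. These are the identity when an element is removed from $D$, and $h_k\mapsto h_k$ when an element is added to $W$. Each $h_C$ has cohomological degree two, so the lemma follows from \eqref{detect}.
\end{proof}

The next proof is the classical weight argument, with the squaring map in the role of Frobenius.

\begin{Lemma}\label{degenerate}
The spectral sequence \eqref{ss} degenerates at $E_2$.
\end{Lemma}
\begin{proof}
Let $\varphi:X\to X$ be the finite map that squares every coordinate. Squaring also the homogeneous coordinates of the lines $\ell_i$ lifts $\varphi$ compatibly to all the $Y_{U,W}$. This gives a filtered morphism $\cT\to\varphi_*\cT$. By (F4), it induces maps $\theta:E_r\to\varphi_*E_r$ that commute with the differentials.

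We have $\varphi(Z_q)=Z_q$. So $\varphi_*L_q$ is the intersection complex of $Z_q$ with coefficients in the local system $(\varphi|_{Z_q})_*\CC$ on a dense open subset. Hence $\Hom(L_q,\varphi_*L_{q'})=0$ for $q'\neq q$. Since $Z_q$ is irreducible, $\Hom(L_q,\varphi_*L_q)$ is spanned by the map $\theta_q$ that extends the pullback of constant functions. Therefore, for every direct sum $M$ of sheaves $L_{q'}$, the map
\[
\Hom(L_q,M)\to\Hom(L_q,\varphi_*M),\qquad f\mapsto\varphi_*f\circ\theta_q,
\]
is a natural isomorphism. All the terms $E_r^{s,t}$ are such sums. Thus $\theta$ induces an endomorphism $\Theta$ of the spectral sequence $\Hom(L_q,E_r)$.

On $E_1$, the operator $\Theta$ is compatible with external products, so we compute it on one factor $\cK_C$. On the summand that is generically $\CC$, it is the identity. On the part supported at the origin, it is the pullback along the squaring map of $\PP$, by \eqref{detect} at the origin. This pullback multiplies $h^a$ by $2^a$. Hence $\Theta$ is multiplication by $2^j$ on the row $t=d_q+2j$.

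For $r\geq2$, the differential $d_r$ joins different rows and commutes with $\Theta$. So it vanishes on the $L_q$-isotypic part for every $q$.
\end{proof}

We can now prove the main result of the paper.

\begin{Theorem}\label{main}
Let $G$ be a graph on $[n]$, let $m\geq2$, and let $\KK=\CC$. Every composition factor of the $D$-module $H^{mn-t}_{J_{m,G}}(S)$ is one of the $\mathcal L_q$, and
\[
[H^{mn-t}_{J_{m,G}}(S):\mathcal L_q]=\dim H^t(\cC_q).
\]
Consequently, over every field of characteristic zero,
\[
\cd J_{m,G}=mn-\min\{t: H^t(\cC_q)\neq0\text{ for some }q\}.
\]
\end{Theorem}
\begin{proof}
By (F1) and Lemmas \ref{firstpage} and \ref{degenerate}, there are no other composition factors, and the multiplicity of $\mathcal L_q$ is $\sum_j\dim H^{t-d_q-2j}(\mathcal E_{q,j})$. It remains to compare $\mathcal E_{q,j}$ with $\cC_{q,j}$.

Fix $W\in\cW_q$. After rescaling by signs that depend only on $D$, identify the part of $\mathcal E_q$ belonging to $W$ with
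\[
\bigoplus_D e_D\otimes h^DA_W\ \subseteq\ {\textstyle\bigwedge}\CC^{W\setminus U_q}\otimes A_W.
\]
Up to a global sign, the differential that removes elements of $D$ becomes the simplicial boundary $\partial$. This complex is the tensor product, over the free components $C$, of the complexes
\[
\bigoplus_{a=0}^{m-1}h_C^a\cdot\bigl({\textstyle\bigwedge^{\leq a}}\CC^C,\partial\bigr).
\]
The complex $(\bigwedge\CC^C,\partial)$ is exact, and its space of cycles in degree $a$ is $\bigwedge^aR_C$. So the truncation $\bigwedge^{\leq a}\CC^C$ has homology $\bigwedge^aR_C$, concentrated in degree $a$.

It follows that in $h$-degree $j$ the $\partial$-homology is concentrated at $|D|=j$, where it is the space of cycles $\Lambda^j_W$. These spaces form a subcomplex of $\mathcal E_{q,j}$. Its inclusion is a quasi-isomorphism, as one sees by filtering by $|W|$.

When a vertex is added to $W$, a monomial in the $h_C$ maps to zero exactly when it acquires degree at least $m$ on a free component or positive degree on a rooted one. So the induced maps are those of Definition \ref{complex}. Finally, $\Lambda_W^j$ has degree $|W|-|U_q|-j$ in $\mathcal E_{q,j}$. Adding $d_q+2j$ gives $|W|+(m-1)|q|+j$, its degree in $\cC_{q,j}$.
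\end{proof}

\section{Topology of the posets of admissible sets}\label{topology}

In this section we discard the contractible parts of the complexes $\cC_q$. For $W\in\cW_q$ put
\[
\Lambda^+_W=\bigotimes_{C\text{ free}}\ \bigoplus_{a=1}^{m-1}{\textstyle\bigwedge^a}R_C\ \subseteq\ \Lambda_W .
\]

\begin{Theorem}\label{dominating}
The sum $\mathcal D_q$ of the spaces $\Lambda_W^+$, over all dominating sets $W\in\cW_q$, is a subcomplex of $\cC_q$. The inclusion $\mathcal D_q\subseteq\cC_q$ is a quasi-isomorphism.
\end{Theorem}
\begin{proof}
We have $\Lambda_W=\bigoplus_B\Lambda_B^+$, where $B$ runs over the unions of components of $W$ that contain all the rooted ones. Call $B$ the \emph{core} of the corresponding summand. A given $B\in\cW_q$ occurs as a core exactly for the sets $W$ in the interval
\[
I_B=\bigl[B,\ B\cup([n]\setminus N[B])\bigr].
\]
Adding to $W$ a vertex outside $N[B]$ preserves the core and acts as the identity on $\Lambda^+_B$. Adding a neighbor of $B$ sends the summand to zero or into a summand with a strictly larger core. If $B$ is dominating, then $I_B=\{B\}$ and every larger core is dominating too. So $\mathcal D_q$ is a subcomplex.

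Filter $\cC_q/\mathcal D_q$ by the size of the core. The graded pieces are sums of shifts of $\Lambda_B^+\otimes C(I_B)$ with $B$ not dominating. They are acyclic by Lemma \ref{contract}.
\end{proof}

\begin{Corollary}\label{bound}
For every graph $G$,
\[
\cd J_{m,G}\leq mn-\min\{|W|+c(W): W\text{ is a dominating set of }G\}.
\]
\end{Corollary}
\begin{proof}
Each component $C$ of $W$ contributes at least $|C|+1$ to the degree of an element of $\Lambda^+_W$. Apply Theorems \ref{main} and \ref{dominating}.
\end{proof}

We next study the first complex with non-constant coefficients. For connected $G$, the connected dominating sets form a family closed under taking supersets. Let $\mathcal B$ be the complex of this family. Its cohomology is the bold homology of Caputi, Celoria and Collari \cite{CCC}, who also found the reduction to connected dominating sets that we use in the next proof.

\begin{Lemma}\label{bold}
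Let $G$ be connected with $n\geq2$, and let $b$ be the number of components of $\overline G$ with at least two vertices. Then $H^t(\cC_{\emptyset,1})\cong H^{t-2}(\mathcal B)$ for all $t$. This space is zero for $t\leq2$. For $t=3$ it is nonzero if and only if $b=0$. For $t=4$ it has dimension $\max\{b-1,0\}$.
\end{Lemma}
\begin{proof}
Let $\mathcal B_W$ be the vector space with basis the components of $W$. The sequences
\[
0\to\Lambda^1_W\to\CC^W\to\mathcal B_W\to0
\]
form an exact sequence of complexes, graded by $|W|$. The middle complex is $\bigoplus_iC([\{i\},[n]])$, which is acyclic. The last one has a basis of pairs $(W,C)$. Filtering it by $|C|$, as in the proof of Theorem \ref{dominating}, shows that it is quasi-isomorphic to its subcomplex $\mathcal B$. Since $\Lambda_W^1$ has degree $|W|+1$ in $\cC_{\emptyset,1}$, the first assertion follows.

Now $\mathcal B$ is a subcomplex of the acyclic complex $C([\emptyset,[n]])$, and it starts in degree at least one. A cocycle of degree one is a constant function on $[n]$ that is supported on the vertices adjacent to all others. A nonzero one exists exactly when $G$ is complete, that is, when $b=0$.

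A cocycle of degree two is the coboundary of a function $f$ on $[n]$ such that $\{i,k\}$ is a dominating edge whenever $f(i)\neq f(k)$. This condition forces $f$ to be constant on the components of $\overline G$. Conversely, two vertices in different components of $\overline G$ form a dominating edge. So $H^2(\mathcal B)$ is the space of functions on the set of components of $\overline G$, modulo the constants and the functions supported on one-vertex components. Its dimension is $\max\{b-1,0\}$.
\end{proof}

The last lemma of this section describes the effect of taking a cone.

\begin{Lemma}\label{cone}
Let $H$ be a graph on $k\geq1$ vertices, and let $G=K_1*H$. The spaces $H^*(\cC_q(G))$ are obtained from the spaces $H^*(\cC_q(H))$ by the following changes and no others.
\begin{enumerate}
\item[(a)] For $q=\{V(G)\}$, one class of degree $k+m$ is added.
\item[(b)] For $q=\emptyset$, one class of degree $2k+1$ is added if $k<m$.
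\item[(c)] For $q=\{V(H)\}$, one class of degree $k+m$ is added if $H$ is disconnected. If $H$ is connected, the unique class, of degree $k+m-1$, is removed.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $v$ be the new vertex. The sets containing $v$ give a subcomplex $\cC'$ of $\cC_q(G)$. The quotient is $\cC_q(H)$, which we interpret as zero if $v\in U_q$. Every set containing $v$ is connected, so $\cC'=0$ if $|q|\geq2$.

If $q=\{U\}$, then $\cC'$ is a shift of $C([U\cup v,V(G)])$. It is acyclic unless $U=V(G)$ or $U=V(H)$. In these two cases it is $\CC$ in degree $k+m$. For $U=V(H)$, the set $U$ is itself admissible exactly when $H$ is connected, and $\cC_q(G)$ is then acyclic. This gives (a) and (c).

Let $q=\emptyset$ and $j<m$. The vectors $e_i-e_v$ with $i\in W\setminus v$ form a basis of $R_W$. So the part of $\cC'$ of exterior degree $j$ is a sum of shifts of the complexes $C([D\cup v,V(G)])$, over the $j$-subsets $D$ of $V(H)$. It is acyclic unless $j=k$, in which case it is $\CC$ in degree $2k+1$. As $\cC_{\emptyset,k}(H)=0$, this gives (b).
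\end{proof}

\section{Characterization of binomial edge ideals of large cohomological dimension}\label{large}

We begin with the two largest values. The following theorem is the counterpart for cohomological dimension of the characterization of depth four in \cite{RSK}.

\begin{Theorem}\label{top}
Let $G$ be a connected graph on $[n]$ with $n\geq3$. Then $\cd J_{m,G}\leq mn-3$, with equality if and only if $G$ is complete. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $\cd J_{m,G}=mn-4$.
\item[(b)] $G$ is the join of two non-complete graphs, or $m=2$ and $G=K_{n-2}*2K_1$.
\end{enumerate}
\end{Theorem}
\begin{proof}
By Theorem \ref{main}, we must find the groups $H^t(\cC_{q,j})$ with $t\leq4$. If $q\neq\emptyset$ and $j\geq1$, or if $j\geq2$, then $\Lambda^j_W\neq0$ forces $|W|\geq3$, and the complex starts in degree at least $5$. The complex $\cC_{\emptyset,0}$ is acyclic by Lemma \ref{contract}.

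By Lemma \ref{bold}, $\cC_{\emptyset,1}$ has no cohomology below degree $3$, and it has cohomology in degree $3$ exactly when $G$ is complete. It has cohomology in degree $4$ exactly when $b\geq2$, that is, when $G$ is the join of two non-complete graphs.

There remain the complexes $\cC_{q,0}$ with $q\neq\emptyset$ and $d_q\leq4$. Write $U=U_q$. We distinguish three cases.

Let $q=\{U\}$ with $G[U]$ connected. Then $\cW_q=[U,[n]]$, so there is cohomology only if $U=[n]$. It lies in degree $n+m-1$. This is at most $4$ only when $n=3$ and $m=2$; then it equals $4$, and $G$ is $K_3$ or $K_1*2K_1$.

Let $q=\{U\}$ with $G[U]$ disconnected. Then $U\neq[n]$, and the complex starts in degree at least $d_q+1=|U|+m$. So we need only consider $m=|U|=2$ and $t=4$. Here $C(\cW_q)$ is a subcomplex of the acyclic complex $C([U,[n]])$. Hence a cocycle of degree $4$ in $\cC_{q,0}$ is a multiple of the coboundary of $U$. A nonzero one exists exactly when every $U\cup i$ is admissible, that is, when $G=G'*2K_1$ with $2K_1=G[U]$.

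Let $|q|\geq2$. Then $m=2$, the two blocks are single vertices, and $d_q=4$. There is cohomology in degree $4$ exactly when $U$ is admissible and no $U\cup i$ is. Again this means that $G=G'*2K_1$ with $2K_1=G[U]$.

Finally, $G'*2K_1$ is either $K_{n-2}*2K_1$ or a join of two non-complete graphs. The theorem follows.
\end{proof}

Recall that $G$ is a \emph{cograph} if each of its induced subgraphs with at least two vertices is disconnected or has disconnected complement. Since $\rho$ is additive and $\rho(K_1)=m$, the next theorem computes $\rho$ recursively for all cographs.

\begin{Theorem}\label{cographs}
Let $G$ be a connected cograph with at least two vertices. Then one of the following holds.
\begin{enumerate}
\item[(a)] $G$ is complete, and $\rho(G)=3$.
\item[(b)] $G$ is the join of two non-complete graphs, and $\rho(G)=4$.
\item[(c)] $G=K_r*H$, where $r\geq1$ and $H$ is a disconnected graph on $k$ vertices, and
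\[
\rho(G)=\min\{\rho(H),\ k+m,\ 2k+1\}.
\]
\end{enumerate}
The formula in {\rm(c)} holds for every disconnected graph $H$.
\end{Theorem}
\begin{proof}
The three cases correspond to $b=0$, $b\geq2$ and $b=1$, with $b$ as in Lemma \ref{bold}. The values in (a) and (b) are given by \cite{BS} and Theorem \ref{top}.

For (c), apply Lemma \ref{cone} $r$ times. The first cone removes nothing. It adds classes of degree $k+m$ for $\{V(H)\}$ and for the full vertex set, and a class of degree $2k+1$ if $k<m$. Note that $2k+1>k+m$ if $k\geq m$. Each later cone adds only classes of degree greater than $\min\{k+m,2k+1\}$. It removes only the class of the previous full vertex set, which was added by the previous cone. In particular the class of $\{V(H)\}$ survives. The formula follows from Theorem \ref{main}.
\end{proof}

\begin{Corollary}\label{multipartite}
Let $G$ be a complete multipartite graph on $[n]$ with at least two parts, and let $s$ be the size of a largest part. Then
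\[
\cd J_{m,G}=\begin{cases}
mn-3&\text{if }s=1,\\
mn-\min\{s+m,\,2s+1\}&\text{if exactly one part has size at least two},\\
mn-4&\text{otherwise}.
\end{cases}
\]
\end{Corollary}
\begin{proof}
In the second case, Theorem \ref{cographs}(c) applies with $\rho(H)=ms\geq s+m$. The other two cases are parts (a) and (b) of that theorem.
\end{proof}

We end with the arithmetical rank, for $m=2$. The upper bound below adapts a determinant trick that Barile and Terai \cite{BT} used for Stanley--Reisner ideals.

\begin{Proposition}\label{equations}
If $H$ is a graph on $k$ vertices, then $\ara J_{K_1*H}\leq\max\{\ara J_H,k\}+2$.
\end{Proposition}
\begin{proof}
Write $(x_i,y_i)$ for the columns belonging to $H$, and $(x,y)$ for the new column. Let $c=\max\{\ara J_H,k\}$. Since $J_H$ is radical \cite{HHHKR}, there are $f_1,\dots,f_c\in J_H$ that generate it up to radical. Put $g_i=xy_i-yx_i$ for $i\leq k$, and $g_i=0$ for $k<i\leq c$. We have
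\[
x(x_iy_j-x_jy_i)=x_ig_j-x_jg_i,\qquad y(x_iy_j-x_jy_i)=y_ig_j-y_jg_i .
\]
Hence there are $c\times c$ matrices $A$ and $B$, with entries in $J_H$, such that $xf_a^2=\sum_iA_{ai}g_i$ and $yf_a^2=\sum_iB_{ai}g_i$ for all $a$. Consider the $c+2$ elements
\[
g_a+f_a^2\quad(1\leq a\leq c),\qquad \det(xI+A)-x^c,\qquad \det(yI+B)-y^c
\]
of $J_{K_1*H}$, and let $P$ be a prime ideal containing them.

Modulo $P$, the vector $g=(g_i)$ satisfies $(xI+A)g=0$ and $(yI+B)g=0$. Multiplying by the adjugate matrices gives $x^cg=y^cg=0$. So either $g=0$ or $x=y=0$ modulo $P$, and in the second case $g=0$ as well. Then every $f_a$ lies in $P$. Therefore $J_{K_1*H}\subseteq P$.
\end{proof}

\begin{Theorem}\label{rank}
Let $\mathcal G$ be the class of graphs $H$ such that $\ara J_H=\cd J_H\geq|V(H)|$. Then $\mathcal G$ contains all cycles, the graphs $K_a$ with $a\geq3$, and the graphs $K_{a,b}$ with $a,b\geq2$. It is closed under disjoint unions. If $H\in\mathcal G$ and $r\geq1$, then $K_r*H\in\mathcal G$ and
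\[
\ara J_{K_r*H}=\ara J_H+2r.
\]
\end{Theorem}
\begin{proof}
For $K_a$ both invariants equal $2a-3$ by \cite{BS}. For a cycle of length $k\geq4$, the ideal has $k$ generators and the quotient has depth $k$ by \cite{ZZ}. So both invariants equal $k$, by \eqref{lowerbound}.

The case of $K_{a,b}$ is contained in \cite{JPSW}, and can also be seen as follows. The generators are the entries of an $a\times b$ matrix of rank two, so they generate a graded algebra of dimension at most $2(a+b)-4$. A homogeneous system of parameters of this algebra generates the ideal up to radical. Theorem \ref{top} gives the matching lower bound.

On disjoint unions, $\cd$ is additive and $\ara$ is subadditive. So $\mathcal G$ is closed under this operation.

Let $H\in\mathcal G$ have $k$ vertices. Then $\rho(H)\leq k$. All the classes added or removed in Lemma \ref{cone} have degree greater than $k$, so $\rho(K_1*H)=\rho(H)$. Together with Proposition \ref{equations}, this gives
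\[
\ara J_H+2=\cd J_{K_1*H}\leq\ara J_{K_1*H}\leq\ara J_H+2 .
\]
Thus $K_1*H\in\mathcal G$, and the result follows by induction on $r$.
\end{proof}

For example, the wheel with $k$ spokes has $2k$ edges and arithmetical rank $k+2$. If $a_1,\dots,a_t\geq3$, then $K_r*(K_{a_1}\sqcup\dots\sqcup K_{a_t})$ has arithmetical rank $2n-3t$, where $n$ is its number of vertices.

\end{document}
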